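# When complete distributivity implies continuity: a classification of distributive colimits and sound doctrines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Zhang asked for which classes Φ of weights every completely distributive category is Φ-continuous. We determine all such classes for ordinary categories, for ∞-categories and for Lawvere metric spaces. As a consequence we classify the sound doctrines of Adámek, Borceux, Lack and Rosický. For ordinary categories, the familiar examples are the only ones. For ∞-categories, all but four correspond to a regular cardinal κ together with a nullification of spaces at κ-small spaces.

## 1. Introduction

### Previous results

Every completely distributive lattice is continuous. Lai and Zhang [LZ] showed that this can fail for categories enriched in a quantale. In §5 of their paper they ask the same question for an arbitrary saturated class Φ of weights, and show that the answer is positive exactly when limits distribute over Φ. They decide this for one class, the forward Cauchy weights over a continuous t-norm.

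Over sets, finding all such Φ includes finding all *sound doctrines* [ABLR]. These are the classes of limits that support a theory of accessible categories and Gabriel–Ulmer duality. The following was known.

- Examples and criteria for soundness are given in [ABLR, Te] for categories and in [Re] for ∞-categories.
- For posets, Chen [Ch] proved that exactly four sound classes of joins contain ω.
- Bjerrum, Johnstone, Leinster and Sawin [BJLS] considered the conjecture that only seven classes of colimits containing the filtered ones are defined by commutation with limits in **Set**. They refuted it, and showed that classifying such classes is at least as hard as classifying finite simple groups.

To my knowledge, no classification of sound doctrines or of distributive classes was known beyond posets.

### Conventions

In §§1–5, $\mathcal V$ is either **Set** or the ∞-category $\mathcal S$ of spaces. "Category" accordingly means locally small category or locally small ∞-category. We use standard facts from [HTT] and the axiom of choice.

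Let $PA$ be the category of small presheaves on $A$, and $y$ the Yoneda embedding. For a class Φ of weights (presheaves on small categories), $\Phi(A)$ is the closure of the representables in $PA$ under Φ-weighted colimits. A class of small categories is regarded as a class of conical weights.

- $A$ is **Φ-continuous** if $y:A\to\Phi(A)$ has a left adjoint which itself has a left adjoint. It is **completely distributive** if this holds for $y:A\to PA$.
- Φ is **distributive** if $\Phi(A)$ is complete whenever $A$ is.
- Φ and Φ′ are **equivalent** if $\Phi(A)=\Phi'(A)$ whenever $A$ is complete or cocomplete.

For small $K$, put $|K|=\operatorname{colim}_K1\in\mathcal V$, and let $K_b$ denote the fibres of $K\to|K|$. Call $K$ *contractible* if $|K|\simeq1$. Over **Set** this means connected, and the $K_b$ are the components of $K$.

A *rank* κ is an infinite regular cardinal or ∞, where "∞-small" means small. A category $K$ is κ-filtered if and only if $K$-colimits commute with κ-small limits in $\mathcal V$; for κ = ∞ we take this as the definition. It is sifted if and only if $K$-colimits commute with finite products.

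### Results

The **standard classes** of small categories are:

1. all small categories;
2. the contractible ones;
3. the sifted ones;
4. the sifted or empty ones;
5. $\mathcal K(\kappa,\mathcal B)=\{K: |K|\in\mathcal B\text{ and every }K_b\text{ is κ-filtered}\}$.

In (5), κ is a rank, and $\mathcal B\subseteq\mathcal V$ is a replete full subcategory closed under limits, κ-filtered colimits and *sums* (colimits indexed by objects of $\mathcal B$). Over **Set**, $\mathcal B$ is $\{1\}$, $\{\emptyset,1\}$ or **Set**, since any set with at least two elements generates **Set** under limits.

**Theorem A.** *For any class Φ of weights, the following are equivalent:*

- *(a) Φ is distributive;*
- *(b) $\Phi(PC)$ is complete for every small $C$;*
- *(c) Φ is equivalent to a standard class.*

*That standard class is unique. Moreover, every completely distributive category is Φ-continuous if and only if (c) holds and, in type (5), $\mathcal B$ is reflective in $\mathcal V$. Reflectivity is automatic if $\mathcal V=\mathbf{Set}$ or κ < ∞.*

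A *doctrine* is a set $\mathbb D$ of small categories. Call $K$ *$\mathbb D$-filtered* if $K$-colimits commute with $J^{op}$-limits for all $J\in\mathbb D$. The doctrine is *sound* if $K$ is $\mathbb D$-filtered whenever every diagram $J\to K$ with $J\in\mathbb D$ has a contractible category of cocones. It is *weakly sound* if every small category with $\mathbb D$-colimits is $\mathbb D$-filtered. An object $B\in\mathcal V$ is *$T$-null* if $B\to\operatorname{Map}(T,B)$ is invertible.

**Theorem B.** *For a class $\mathcal K$ of small categories, the following are equivalent:*

- *(a) $\mathcal K$ is the class of $\mathbb D$-filtered categories for a sound doctrine $\mathbb D$;*
- *(b) the same holds for a weakly sound doctrine;*
- *(c) $\mathcal K$ is of type (1)–(4), or is $\mathcal K(\kappa,\mathcal B)$ where κ < ∞ and $\mathcal B$ is the class of objects null for some set of κ-small objects of $\mathcal V$.*

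Over **Set** the complete list is therefore as follows.

| Limits | Corresponding colimit shapes |
|---|---|
| none | all |
| terminal object | connected |
| finite products | sifted |
| binary products | sifted or empty |
| κ-small | κ-filtered |
| nonempty κ-small | κ-filtered or empty |
| connected κ-small | disjoint unions of κ-filtered categories |

In particular, the seven-class conjecture of [BJLS] is true for sound doctrines and for distributive classes.

**Corollary.** *Over $\mathcal S$, exactly $2^{\aleph_0}$ classes containing the filtered categories arise from sound doctrines. There is also a class containing the filtered categories for which complete distributivity implies continuity, but which arises from no weakly sound doctrine.*

Theorem C in §6 gives the classification over Lawvere's quantale. Other quantales are not treated here.

## 2. The standard classes are distributive

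We use the following elementary facts.

**(P1)** A cocontinuous functor $PA\to PB$ that takes representables into $\Phi(B)$ takes $\Phi(A)$ into $\Phi(B)$. This applies to $f_!$ for any $f:A\to B$. If $l\dashv r$, then $r_!W=W\circ l$. So Φ is also stable under precomposition with left adjoints.

**(P2)** Every small diagram in $\Phi(A)$ lies in $j_!\Phi(C)$ for some small full subcategory $j:C\to A$. Indeed, the union of these subcategories is closed under Φ-colimits.

**(P3)** Limits in $\Phi(A)$ are pointwise, since it contains the representables.

**(P4)** If $A$ is complete or cocomplete and $C$ is small, every functor $C\to A$ extends to $PC$, by Kan extension.

**(P5)** We have $\operatorname{colim}_K=\operatorname{colim}_{b\in|K|}\operatorname{colim}_{K_b}$, and each $K_b$ is contractible. Thus if $A$ has an initial object $0$ and $W=\operatorname{colim}_KyD$, then $W(0)=|K|$, and the fibres of $W\to W(0)$ are $W_b=\operatorname{colim}_{K_b}yD$.

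**(P6)** Let Φ and Φ′ be classes of categories with $\Phi(PJ)=\Phi'(PJ)$. If Φ-colimits commute with $J^{op}$-limits, so do Φ′-colimits. Indeed, the $W\in P(PJ)$ for which $W(1)\to\lim_jW(yj)$ is invertible include the representables and are closed under Φ-colimits. For $W=\operatorname{colim}_k yX_k$, this map is the interchange map of the diagram $X$.

**Lemma 1.** *Let $A$ be cocomplete and $\mathcal K$ standard. Then $\mathcal K(A)$ consists of the $W\in PA$ satisfying, respectively:*

1. *no condition;*
2. *$W(0)\simeq1$;*
3. *$W$ sends finite coproducts to products;*
4. *$W$ sends binary coproducts to products;*
5. *$W(0)\in\mathcal B$, and each $W_b$ sends κ-small colimits to limits.*

*Proof.* Representables satisfy the condition, and it is stable under $\mathcal K$-colimits. For (5), by (P5) it suffices to check sums and κ-filtered colimits. The fibres of a sum are the fibres of its summands. The fibres of a κ-filtered colimit are κ-filtered colimits of fibres.

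Conversely, let $W$ satisfy the condition. Put κ = ω in types (1)–(4).

If κ < ∞, write $W=j_!W'$, where $W'=W|_C$ and $C$ is small and closed under κ-small colimits. The category of elements $K=\operatorname{el}W'$ has $|K|=W(0)$, and it lies in $\mathcal K$:

- In type (3), $K$ has finite coproducts, so is sifted.
- In type (4), $W(0)$ is ∅ or 1, so $K$ is empty or as in (3).
- In type (5), each $K_b=\operatorname{el}W'_b$ has κ-small colimits, so is κ-filtered.

If κ = ∞, write $W_b=\operatorname{colim}yD$ and put $c=\operatorname{colim}D$. Then $\operatorname{Map}(yc,W_b)\simeq\operatorname{Map}(W_b,W_b)$. So $W_b$ is a retract of $yc$ and is representable. Hence $W$ is a $W(0)$-indexed colimit of representables. ∎

**Lemma 2.** *Standard classes are distributive, and distinct ones are inequivalent.*

*Proof.* First let $A=\mathcal E^{op}$, where $\mathcal E=\operatorname{Fun}(C,\mathcal V)$ and $C$ is small. The small presheaves on $A$ are the accessible functors $\mathcal E\to\mathcal V$, which are closed under pointwise limits. The conditions of Lemma 1 are stable under limits, so $\mathcal K(A)$ is complete.

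Now let $A$ be any complete category. Given a small diagram in $\mathcal K(A)$, choose $j:C\to A$ as in (P2). Then $j$ factors through the weighted limit functor $r:\mathcal E^{op}\to A$, which has the left adjoint $l(a)=A(a,j-)$. Our diagram is the image of a diagram in $\mathcal K(\mathcal E^{op})$ under $r_!=(-)\circ l$, and this functor preserves pointwise limits. So the limit lies in $\mathcal K(A)$.

A standard class is determined by $\mathcal K(1)$ and by its class $\mathcal K_0$ of contractible members. By Lemma 1, $\mathcal K_0(PJ)=\{W\in\mathcal K(PJ):W(0)\simeq1\}$. By (P6), these categories determine which limits commute with $\mathcal K_0$-colimits, and those limits determine $\mathcal K_0$. ∎

For type (1) over **Set**, distributivity is due to Day and Lack [DL].

## 3. Every distributive class is standard

Assume in this section that $\Phi(PC)$ is complete for every small $C$. It is then closed under pointwise limits, and in particular under retracts.

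### Generic colimits

For small $K$, define $g_K=\operatorname{colim}_k y(yk)\in P(PK)$, so that
$$g_K(X)=\operatorname{colim}_k\operatorname{Map}(X,yk).$$
Let $\mathbb F=\{K:g_K\in\Phi(PK)\}$, and let $\mathbb F_0$ be its class of contractible members. Put $\mathcal B=\Phi(1)\subseteq\mathcal V$. Since $1=P\emptyset$, the class $\mathcal B$ is closed under limits.

**Lemma 3.**

- *(i) If $A$ is complete or cocomplete, $\Phi(A)$ is closed under $\mathbb F$-colimits.*
- *(ii) If $C$ is small, $W\in PC$ and $y_!W\in\Phi(PC)$, then $\operatorname{el}W\in\mathbb F$.*
- *(iii) Every object of $\Phi(A)$ is an $\mathbb F$-colimit of representables, and Φ is equivalent to $\mathbb F$.*
- *(iv) $K\in\mathbb F$ if and only if $|K|\in\mathcal B$ and every $K_b$ is in $\mathbb F_0$.*

*Proof.* (i) Let $K\in\mathbb F$ and $D:K\to\Phi(A)$. If $A=PC$, then $\Phi(A)$ is complete, so $D$ extends to $PK\to\Phi(A)$ by (P4). Its cocontinuous extension to $P(PK)$ sends $g_K$ to $\operatorname{colim}D$, and (P1) applies. In general, (P2) and (P4) show that $D$ is the image of a diagram in $\Phi(PC)$ under $f_!$ for some $f:PC\to A$.

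(ii) Identify $P(\operatorname{el}W)$ with $PC/W$. The forgetful functor $u:PC/W\to PC$ is a left adjoint. At an object $f:X\to W$, the value of $g_{\operatorname{el}W}$ is the fibre over $f$ of
$$(y_!W)(X)=\operatorname{colim}_{(c,w)\in\operatorname{el}W}\operatorname{Map}(X,yc)\longrightarrow\operatorname{Map}(X,W),$$
because colimits in $\mathcal V$ are stable under pullback. So $g_{\operatorname{el}W}$ is the pullback of $(y_!W)\circ u\to(yW)\circ u\leftarrow1$. All three terms lie in $\Phi(PC/W)$ by (P1).

(iii) By (P1), part (ii) applies to every $W\in\Phi(C)$. Now use (P2) and (i).

(iv) If $K\in\mathbb F$, then $|K|\in\mathcal B$ by (i). By (P1), the constant presheaf $|K|$ lies in $\Phi(PK)$, and hence so do the fibres of $g_K\to|K|$. The fibre over $b$ is $y_!W$, where $W\in PK$ has category of elements $K_b$. So $K_b\in\mathbb F$ by (ii). Conversely, (ii) gives $\mathcal B\subseteq\mathbb F$, and we apply (i) and (P5). ∎

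### Resolutions

Call a small category $J$ *good* if $\lim_{J^{op}}=\operatorname{Map}(1,-):PJ\to\mathcal V$ preserves $\mathbb F_0$-colimits.

A *resolution on $J$* is a $W\in\Phi(PJ)$ with $W(0)\simeq1$ and $W(yj)\simeq1$ for all $j$. Products of resolutions are resolutions. By Lemma 3(iii), a resolution has the form $\operatorname{colim}_{k\in K}yX_k$ with $K\in\mathbb F_0$ and $\operatorname{colim}X_k\simeq1$.

The next lemma turns a failure of commutation into new members of $\mathbb F$.

**Lemma 4.**

- *(i) If $J$ is not good, there is a resolution $W$ on $J$ with $W(1)=\emptyset$.*
- *(ii) Suppose $W$ is a resolution on $J$, and $g_J(X)\simeq1$ whenever $W(X)\neq\emptyset$. Then $J\in\mathbb F$.*

*Proof.* (i) Let $Y=\operatorname{colim}X_k$ be an $\mathbb F_0$-colimit that $\operatorname{Map}(1,-)$ does not preserve. The map $U=\operatorname{colim}yX_k\to yY$ is invertible at $0$ and at every $yj$, but not at $1$. So for a suitable point $1\to Y$, the pullback $W=U\times_{yY}y1$ is a resolution with $W(1)\not\simeq1$.

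Two points of $W(1)$ give two maps $y1\to W$. Their pullback is again a resolution, and its value at $1$ is the space of paths between the points. A nonempty noncontractible space has a disconnected $n$-fold loop space for some $n\ge0$. So finitely many such steps give the value ∅.

(ii) The object $\operatorname{Map}(g_J,U)=\lim_jU(yj)$ is contractible both for $U=W$ and for $U=g_J$. By hypothesis, the projection $W\times g_J\to W$ is invertible, which gives a map $W\to g_J$. Hence $g_J$ is a retract of $W$. ∎

### Three generation results

**Proposition 5.** *If some member of $\mathbb F_0$ is not sifted, then $\mathbb F_0$ contains all contractible categories.*

*Proof.* The discrete category $2$ is not good. Lemma 4(i) gives a resolution $W\in\Phi(\mathcal V^2)$ with $W(1,1)=\emptyset$. Then $W(X,Y)=\emptyset$ whenever $X$ and $Y$ are both nonempty.

Let $\Lambda_S$ be a set $S$ with a least element $o$ adjoined. For $s\neq t$ in $S$, the presheaf $X\mapsto W(X(s),X(t))$ is a resolution on $\Lambda_S$, by (P1). The product of all these is nonempty at $X$ only if at most one $X(s)$ is nonempty. For such $X$, the functor $k\mapsto\operatorname{Map}(X,yk)$ is corepresented by that $s$, or by $o$ if there is none. So $g_{\Lambda_S}(X)\simeq1$, and Lemma 4(ii) gives $\Lambda_S\in\mathbb F$.

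Thus, for any $K$, the subcategory $y0/\Phi(PK)$ of $y0/P(PK)$ is closed under coproducts and pushouts, and so under all colimits. If $K$ is contractible, then $g_K$ is the colimit of the objects $y0\to y(yk)$ in this undercategory. ∎

**Proposition 6.** *Suppose all members of $\mathbb F_0$ are sifted. Let κ be the least cardinal that is not good as a discrete category, or ∞ if there is none. Then κ is a rank, and $\mathbb F_0$ contains all κ-filtered categories.*

*Proof.* Finite sets are good, and so is any disjoint union of good sets indexed by a good set. Hence κ is a rank.

If $K$ is ∞-filtered, then $\operatorname{Map}(1,-)$ preserves the colimit $1=\operatorname{colim}yk$. So $1\in PK$ is a retract of some $yk$, and $g_K=y_!1$ is a retract of a representable. This settles the case κ = ∞.

Let κ < ∞, and take a resolution $W\in\Phi(\mathcal V^\kappa)$ with $W(1)=\emptyset$. It is empty on every family of nonempty objects. As an $\mathbb F_0$-colimit of representables, it sends coproducts of fewer than κ objects to products. So it has value $1$ on the indicator family of any subset of κ of size less than κ.

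Let $J=[S]^{<\kappa}$ be the poset of subsets of a set $S$ of size less than κ. By the previous paragraph, for each injection $f:\kappa\to S$ the presheaf
$$X\longmapsto W\big((X(\{f\alpha\}))_{\alpha<\kappa}\big)$$
is a resolution on $J$. The product of all these is nonempty at $X$ only if $S_X=\{s:X(\{s\})\neq\emptyset\}$ has size less than κ. In that case $T\mapsto\operatorname{Map}(X,yT)$ is corepresented by $S_X\in J$, so $g_J(X)\simeq1$. Hence $J\in\mathbb F$.

Let $D$ be a κ-directed poset. For $T\in[D]^{<\kappa}$, regard the lower set $\downarrow T$ as a subterminal presheaf on $D$. Both $\operatorname{colim}_Ty(\downarrow T)$ and $g_D$ are filtered colimits of subterminal presheaves. Both are nonempty at $X$ exactly when $X$ maps to some $yd$. So they agree, and $D\in\mathbb F$.

Finally, every κ-filtered category receives a cofinal functor from a κ-directed poset [HTT, §5.3.1]. ∎

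**Proposition 7.** *Suppose all members of $\mathbb F_0$ are sifted, but some member is not filtered. Then $\mathbb F_0$ contains all sifted categories.*

*Proof.* **Step 1: an interval.** Pullbacks fail to commute with $\mathbb F_0$-colimits. By Lemma 4(i), there are $K\in\mathbb F_0$ and a $K$-diagram of cospans
$$X_k(a)\to X_k(o)\leftarrow X_k(b),$$
each with empty pullback, whose colimit is the terminal cospan. Let $I_k$ be the colimit of the diagram of sets
$$\{0\}\leftarrow\pi_0X_k(a)\to\pi_0X_k(o)\leftarrow\pi_0X_k(b)\to\{1\}.$$
Since the pullbacks are empty, $0\ne1$ in every $I_k$. Since $K$ is connected, the colimit of the sets $I_k$ is a single point.

Let $Q_k$ be the nerve of the poset of maps $I_k\to\{0<1\}$ that fix $0$ and $1$, ordered pointwise. This poset has a least element and is contravariant in $k$.

**Step 2: realizations.** We adapt the argument for Kan's functor Ex [Ka]. For a simplicial object $Z$ of $\mathcal V$, put
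$$RZ=\operatorname{colim}_nZ_n,\qquad EZ=\operatorname{colim}_k\operatorname{Map}(Q_k,Z).$$
Both functors preserve finite products, since $\Delta^{op}$ and $K$ are sifted. Both send the two vertices of $\Delta^1$ into the same component. For $E$, this follows from the evaluation maps $I_k\to\operatorname{Map}(Q_k,\Delta^1)$, which are natural in $k$ and send $0$ and $1$ to the two constant maps. Hence $R$ and $E$ both invert simplicial homotopy equivalences.

If $L$ is the nerve of a poset with a least element, then $Z\to Z^L$ is a simplicial homotopy equivalence. So $EZ\to E(Z^{\Delta^n})$ and $RZ\to R(Z^{Q_k})$ are invertible. Taking colimits over the contractible categories $\Delta^{op}$ and $K$ gives natural equivalences
$$EZ\xrightarrow{\ \simeq\ }\operatorname{colim}_{k,n}\operatorname{Map}(Q_k\times\Delta^n,Z)\xleftarrow{\ \simeq\ }RZ .$$

Apply this pointwise to a simplicial object $Z$ of $\Phi(PC)$. It expresses the realization of $Z$ as a $K$-colimit of limits of the $Z_n$. So the realization lies in $\Phi(PC)$, and $\Delta^{op}\in\mathbb F_0$.

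**Step 3: sifted colimits.** Realization does not commute with countable products: the product over $n$ of the paths of length $n$ is disconnected. By Proposition 6, $\mathbb F_0$ therefore contains all filtered categories.

Let $K'$ be sifted. By Lemma 1 and its proof, $g_{K'}=j_!W$, where $W$ is a presheaf on a small category with finite coproducts and sends these to products. Every such $W$ is the realization of a simplicial object whose terms are filtered colimits of representables. Over $\mathcal S$ this is [HTT, 5.5.8.14]; over **Set** it is the resolution of an algebra by free algebras. So $K'\in\mathbb F$. ∎

### Proof of (a) ⇔ (b) ⇔ (c) in Theorem A

By Lemmas 2 and 3(iii), it remains to show that $\mathbb F$ is standard. By Lemma 3(iv), it is determined by $\mathbb F_0$ and $\mathcal B$. There are three cases.

*Some member of $\mathbb F_0$ is not sifted.* Apply Proposition 5. If $\mathcal B=\{1\}$, we get type (2). Otherwise, iterated path spaces give $\emptyset\in\mathcal B$. Initial objects and wide pushouts generate all colimits, so we get type (1).

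*All members are sifted, but not all are filtered.* Apply Proposition 7. Suppose $\mathcal B$ contained an object other than ∅ and 1. Taking loop spaces and retracts would give $2\in\mathcal B$. Binary coproducts and realizations generate pushouts, by the bar construction. Then $\Lambda_2$ would lie in $\mathbb F_0$, although it is not sifted. So we get type (3) or (4).

*All members are filtered.* Take κ as in Proposition 6. Then $\mathbb F_0$-colimits commute with finite limits and with products of fewer than κ factors, hence with κ-small limits. So $\mathbb F_0$ is exactly the class of κ-filtered categories. By Lemma 3(i), $\mathcal B$ is closed under κ-filtered colimits and sums. Thus $\mathbb F=\mathcal K(\kappa,\mathcal B)$. ∎

## 4. Continuity

We use the **reflection theorem** ([AR] for categories, [RS] for ∞-categories). It states that a full subcategory of a presentable category is reflective if it is closed under limits and under κ-filtered colimits for some regular cardinal κ. In particular, $\mathcal B$ is reflective when κ < ∞. The three possible $\mathcal B$ over **Set** are also reflective.

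The next lemma follows the argument of [LZ, §5].

**Lemma 8.** *Every completely distributive category is Φ-continuous if and only if $\Phi(A)$ is reflective in $PA$ for every cocomplete $A$.*

*Proof.* For "if", compose the left adjoint of $\operatorname{colim}:PA\to A$ with the reflection.

For "only if", let $W=\operatorname{colim}_KyD\in PA$, and let $l:PK\to A$ be the left adjoint extending $D$. The category $PK$ is completely distributive. So its colimit functor $\Phi(PK)\to PK$, given by $U\mapsto U\circ y$, has a left adjoint $t$. For $Z\in\Phi(A)$ we have $Z\circ l\in\Phi(PK)$, and
$$\operatorname{Map}(l_!t(1),Z)\simeq\operatorname{Map}(t(1),Z\circ l)\simeq\lim_kZ(Dk)\simeq\operatorname{Map}(W,Z).$$
So $l_!t(1)$ is a reflection of $W$. ∎

**End of the proof of Theorem A.** Suppose the conditions of Lemma 8 hold. Then $\Phi(PC)$ is reflective in $P(PC)$, which is complete by Lemma 2. So (b) holds, and $\Phi(1)$ is reflective in $\mathcal V$.

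Conversely, let $\mathcal K$ be standard, let $A$ be cocomplete, and let $W\in PA$.

Suppose first that κ < ∞, taking κ = ω in types (1)–(4). Write $W=j_!W'$, with $C$ small and closed under κ-small colimits. Let $\mathcal M\subseteq PC$ be defined by the condition of Lemma 1. It is closed under limits and κ-filtered colimits, so it has a reflector $L$. Restriction takes $\mathcal K(A)$ into $\mathcal M$, and $j_!$ takes $\mathcal M$ into $\mathcal K(A)$ by the proof of Lemma 1. So $j_!LW'$ is a reflection of $W$.

Now let κ = ∞, with $\mathcal B$ reflective, and write $W=\operatorname{colim}_KyD$. Let $B$ be the reflection of $|K|$ in $\mathcal B$. Let $D':B\to A$ be the left Kan extension of $D$ along $K\to B$. Any $Z\in\mathcal K(A)$ has representable fibres, given by a functor $z:Z(0)\to A$. A map $W\to Z$ consists of a map $f:|K|\to Z(0)$ and a natural transformation $D\to zf$. By the universal properties of $B$ and $D'$, this is the same as a map $\operatorname{colim}_ByD'\to Z$. So $\operatorname{colim}_ByD'$ is a reflection of $W$. ∎

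## 5. Sound doctrines

For $B\in\mathcal V$, the $B$-indexed colimit is the forgetful functor $\mathcal V/B\to\mathcal V$. The limit of $X:J^{op}\to\mathcal V/B$ is $(\lim X)\times_{\operatorname{Map}(|J|,B)}B$. Therefore:

$(*)$ *$B$-indexed colimits commute with $J^{op}$-limits if and only if $B$ is $|J|$-null.*

**Proof of Theorem B.** (a) ⇒ (b) holds because a colimit is an initial cocone.

**(b) ⇒ (c).** We claim that $\mathcal K(PC)$ consists of the small presheaves sending $\mathbb D$-colimits to limits. This condition holds for representables and is stable under $\mathcal K$-colimits. Conversely, such a presheaf is $j_!W$, where $W$ is its restriction to a small subcategory closed under $\mathbb D$-colimits. Then $\operatorname{el}W$ has $\mathbb D$-colimits, so lies in $\mathcal K$ by weak soundness.

It follows that $\mathcal K(PC)$ is closed under limits in the complete category $P(PC)$. By §3, $\mathcal K$ is contained in, and equivalent to, a standard class $\mathbb F$. By (P6), every member of $\mathbb F$ is $\mathbb D$-filtered. So $\mathcal K=\mathbb F$.

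Suppose $\mathcal K=\mathcal K(\kappa,\mathcal B)$. Since $\mathbb D$ is a set, $\mathcal K$ contains every sufficiently large regular cardinal, viewed as an ordered set. So κ < ∞. By $(*)$, $\mathcal B$ is the class of objects null for all $|J|$ with $J\in\mathbb D$. Each $|J|$ is κ-compact, since $\operatorname{Map}(|J|,-)$ preserves κ-filtered colimits.

A κ-compact object is κ-small, except when κ = ω and $\mathcal V=\mathcal S$. In that case a nonempty $T=|J|$ is finitely dominated. Mather's theorem [Ma] says that $T\times S^1$ then has the homotopy type of a finite complex. So does $T'=(T\times S^1)/(\mathrm{pt}\times S^1)$. Since $\operatorname{Map}_*(T',B)=\operatorname{Map}(S^1,\operatorname{Map}_*(T,B))$, the spaces $T$ and $T'$ have the same null spaces.

**(c) ⇒ (a).** For types (1)–(4), take the doctrines $\emptyset$, $\{\emptyset\}$, $\{\emptyset,2\}$ and $\{2\}$. The first two are trivially sound. The last two are sound because a nonempty category is sifted exactly when its diagonal is cofinal.

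For type (5), let $\mathcal N$ be a set of κ-small objects defining $\mathcal B$. Call $T$ *acyclic* if every $B\in\mathcal B$ is $T$-null. Let $\mathbb D$ be a set of representatives for the κ-small $J$ with $|J|$ acyclic.

By (P5) and $(*)$, members of $\mathcal K$ are $\mathbb D$-filtered. If $K$ is $\mathbb D$-filtered and $J\in\mathbb D$, the cocones on $D:J\to K$ form a contractible category, because
$$\operatorname{colim}_k\lim_jK(Dj,k)\simeq\lim_j\operatorname{colim}_kK(Dj,k)\simeq1.$$
So it suffices to show that *if every $\mathbb D$-diagram in $K$ has a cocone, then $K\in\mathcal K$.*

Over **Set**, cocones on connected κ-small diagrams make every component κ-filtered. If $\mathcal B\subseteq\{\emptyset,1\}$, then $2\in\mathbb D$, so there is at most one component. If $\mathcal B=\{1\}$, then also $\emptyset\in\mathbb D$, so there is exactly one.

Over $\mathcal S$, we index diagrams by simplicial sets and use the following fact.

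> (†) Let $J\to K$ be a map of simplicial sets with $J$ κ-small. Any factorization $|J|\to T\to|K|$ through a κ-small space is realized by an extension $J\subseteq J'\to K$ with $J'$ κ-small.

To prove it, build $T$ from $|J|$ by attaching fewer than κ cells, one at a time. A cell and its map to $|K|$ are represented by compatible maps $\partial\Delta^n\to\operatorname{Ex}^\infty J$ and $\Delta^n\to\operatorname{Ex}^\infty K$. These factor through some $\operatorname{Ex}^m$. By adjunction, they attach the finite simplicial set $\operatorname{sd}^m\Delta^n$ to $J$ along $\operatorname{sd}^m\partial\Delta^n$, over $K$. Take unions at limit stages.

Now consider a κ-small diagram $J\to K_b$. Since $K_b$ is contractible, (†) extends it over a contractible κ-small $J'$. The composite $J'\to K$ has a cocone. We may model $K_b\to K$ by a Kan fibration, and $J'\to J'^{\triangleright}$ is anodyne, so this cocone lifts to $K_b$. Thus $K_b$ is κ-filtered.

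It remains to show $|K|\in\mathcal B$. If $\emptyset\in\mathcal N$, then every space is acyclic, so $K$ is κ-filtered and $|K|\simeq1$. Otherwise, choose a base point in each $T\in\mathcal N$. The suspensions $\Sigma^nT$, for $n\ge0$, are acyclic and κ-small. By (†) with $J=\emptyset$ and the existence of cocones, every map $\Sigma^nT\to|K|$ is null-homotopic. So $\operatorname{Map}_*(T,|K|)$ is contractible for every base point of $|K|$, and $|K|$ is $T$-null. ∎

**Proof of the Corollary.** The spaces null for a set of finite complexes are closed under limits, sums and filtered colimits. There are countably many finite homotopy types, so Theorem B gives at most $2^{\aleph_0}$ classes. For primes $p$ and $q$, the space $B(\mathbb Z/q)$ is null for $S^1\cup_pe^2$ exactly when $p\ne q$. So different sets of primes give different classes.

For the second claim we use Thompson's group $F$ of piecewise linear homeomorphisms of $[0,1]$. It is finitely presented, its proper quotients are abelian, and its commutator subgroup $F'$ is simple and contains a copy of $F$ [CFP]. Moreover, every nontrivial finitely generated subgroup surjects onto $\mathbb Z$: take the logarithm of the right-hand slope at the left end of its support.

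Let $\mathcal B$ be the class of 1-types whose fundamental groups contain no copy of $F$. These are the spaces null for $S^2$ and $BF'$, so $\mathcal B$ is closed under limits and sums. A group contains no copy of $F$ exactly when every homomorphism into it from $F$ has abelian image. Since $F$ is finitely presented, $\mathcal B$ is closed under filtered colimits. By Theorem A, every completely distributive ∞-category is $\mathcal K(\omega,\mathcal B)$-continuous.

Let $T$ be a finite complex such that every member of $\mathcal B$ is $T$-null. Since $2$ and $S^1$ lie in $\mathcal B$, the space $T$ is connected and $\operatorname{Hom}(\pi_1T,\mathbb Z)=0$. So every homomorphism $\pi_1T\to F$ is trivial, and $BF$ is $T$-null. But $BF\notin\mathcal B$. Hence condition (c) of Theorem B fails. ∎

## 6. Lawvere metric spaces

We now return to the setting of [LZ], with the product t-norm written additively as the quantale $Q=[0,\infty]$. All inequalities are numerical. Write $a\ominus b$ for truncated subtraction, with $\infty\ominus\infty=0$.

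A weight on a space $A$ is a function $W:A\to[0,\infty]$ with $W(x)\le d(x,y)+W(y)$. The distance in $PA$ is $d(U,V)=\sup_x(V(x)\ominus U(x))$. The $W$-weighted colimit of a nonexpansive family of weights $U_x$ is $\inf_x(W(x)+U_x)$.

"Complete" is meant categorically. A complete space has joins for the order $x\sqsubseteq y\iff d(x,y)=0$, a least element ⊥, and tensors satisfying $d(c\otimes x,y)=d(x,y)\ominus c$.

Let Φ be a saturated class. By [LZ, §5], every completely distributive space is Φ-continuous if and only if, for every complete $A$, the set $\Phi A$ is closed under *limits*: pointwise suprema and the maps $W\mapsto W\ominus p$.

Put $d(x,D)=\inf_{y\in D}d(x,y)$. Call a nonempty $D\subseteq A$ **tapered** if, for every sequence $(x_n)$ in $D$ and every sequence $r_n\to\infty$ in $[0,\infty]$, some $x\in D$ satisfies $d(x_n,x)\le r_n$ for all $n$.

**Theorem C.** *Every completely distributive space is Φ-continuous if and only if, on complete spaces, Φ is one of the following:*

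1. *all weights;*
2. *the weights with infimum $0$;*
3. *the weights $d(-,D)$ with $D\neq\emptyset$;*
4. *the weights $d(-,D)$ with $D$ arbitrary;*
5. *the weights $b+d(-,D)$ with $b\in\mathcal B$ and $D$ κ-directed;*
6. *the weights $b+d(-,D)$ with $b\in\mathcal B$ and $D$ tapered.*

*Here κ is a fixed rank, and $\mathcal B$ is one of $\{0\}$, $\{0,\infty\}$ and $[0,\infty]$.*

The forward Cauchy weights are type (5) with κ = ω and $\mathcal B=\{0\}$. Type (6) has no counterpart in Theorem A.

*Proof.* For a set $S$, consider the following subsets $\mathcal J_S$ of $Q^S=PS$:

- $\mathcal J^\kappa_S$, the vectors with fewer than κ finite coordinates, where κ is $2$ or a rank;
- $\mathcal J^{\rm tap}_S$, the vectors with only finitely many coordinates $\le m$, for each finite $m$.

Call a nonempty $D$ *$\mathcal J$-directed* if, for every family $(x_s)_{s\in S}$ in $D$ and every $u\in\mathcal J_S$, some $x\in D$ satisfies $d(x_s,x)\le u_s$ for all $s$. These are exactly the sets $D$ occurring in (3), (5) and (6).

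**Sufficiency.** Types (1) and (2) are clear, since $\inf W=W(\bot)$. For the other types, take $\mathcal B=\{0\}$ in (3) and $\mathcal B=\{0,\infty\}$ in (4), and consider these conditions:

- (M1) $W(\bot)\in\mathcal B$.
- (M2) $W(c\otimes x)=\max(W(x)\ominus c,\,W(\bot))$ for finite $c$.
- (M3) $W(\bigvee_su_s\otimes x_s)\le\sup_sW(x_s)$ for $S\ne\emptyset$ and $u\in\mathcal J_S$.

They imply $W=b+d(-,D)$, where $b=W(\bot)$ and $D=\{x:W(x)=b\}$ is $\mathcal J$-directed. They hold for representables, and are preserved by limits and by adding elements of $\mathcal B$.

They are also preserved by the infimum $W$ of a $\mathcal J$-directed family $(W_i)$. For $\mathcal J^2$, (M3) is automatic, and (M1) and (M2) are clear after discarding the weights identically equal to ∞. Otherwise the family is directed, which gives (M1) and (M2).

For (M3), take $p>\sup_sW(x_s)$ and choose $i_s$ with $W_{i_s}(x_s)<p$. Choose $i$ such that $d(W_{i_s},W_i)\le u_s/2$ for all $s$, with one of these distances equal to $0$. Then $W_i(\bot)<p$, so (M2) gives $W_i((u_s/2)\otimes x_s)\le p$. Applying (M3) to $W_i$ and $u/2$ gives $W_i(\bigvee u_s\otimes x_s)\le p$.

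So on complete spaces, (M1)–(M3) describe the saturated class generated by $\mathcal B$ and the $\mathcal J$-directed infima. This class is as listed and is closed under limits.

**Necessity.** The set $\mathcal B=\Phi1$ is closed under limits and addition, so it is one of the three listed. Every $W\in\Phi A$ equals $b+(W\ominus b)$ with $b=\inf W\in\mathcal B$. The weights in Φ with infimum $0$ again form a saturated class closed under limits. Until the last step, we replace Φ by this class.

A family $(x_s)$ in a complete $A$ gives a left adjoint $l:Q^S\to A$, $l(u)=\bigvee u_s\otimes x_s$. It sends the representable $e_s$ to $x_s$. As in (P1), Φ is stable under precomposition with $l$ and under direct images.

For $v\in Q^S$, let $w(-,v)$ be the largest $W\in\Phi(Q^S)$ with $W(e_s)\le v_s$ for all $s$. Maximality gives $w\ge d$ and $w(u,v')\le w(u,v)+d(v,v')$, and also
$$w(u,v)\ge\inf_x\big(w(u,x)+w(x,v)\big),\tag{I}$$
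$$w(u,v+z)\ge\inf_x\big(d(u,x+z)+w(x,v)\big).\tag{II}$$
Indeed, each right side is a Φ-colimit of members of $\Phi(Q^S)$, and it satisfies the required bound at $u=e_s$, as one sees by taking $x=e_s$.

Take $S$ to be a point, and put $\delta(c)=w(c,c)$ for finite $c$. By (II), δ is nondecreasing. Moreover, $\delta(c)=0$ if and only if
$$W(c\otimes x)=W(x)\ominus c\quad\text{for all complete }A,\ W\in\Phi A,\ x\in A.$$
For "if", take $W=w(-,c)$ and $x=0$. For "only if", compare $w(-,c)$ with the weight $r\mapsto W(r\otimes x)\ominus(W(x)\ominus c)$. Thus the zeros of δ are closed under addition, and there are two cases.

*Case 1: δ > 0 on $(0,\infty)$.* We claim that $w(r,c)=c$ for finite $r$ and $c$. Certainly $w(r,c)\le w(0,c)\le c$. Suppose $w(r,c)<c-\varepsilon$ with $\varepsilon>0$. By (I), for every $n\geq 1$ there is a chain $r=u_0,\dots,u_n=c$ with $\sum w(u_i,u_{i+1})<c-\varepsilon$.

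Since $w(u,v)\ge v\ominus u$, the total rise of the chain is less than $c-\varepsilon$. So every $u_i$ lies in $(\varepsilon,\infty)$, and the total fall is at most $r$. Since $w(u,v)\ge\delta(v)-(u\ominus v)$, we obtain $c>n\delta(\varepsilon)-r$ for all $n$, a contradiction.

So Φ contains the weight $h_c$ on $Q$ that equals $c$ at finite points and $0$ at ∞. Taking suprema, it also contains $h_\infty$. On $Q^2$, put $V=h_c(u_2)$ and $U=\max(h_\infty(u_1),V)$. The $h_c$-weighted colimit of the map sending ∞ to $U$ and finite points to $V$ is $\min(U,c+V)$. Subtract $c$ and take the supremum over finite $c$. This gives the weight $q\in\Phi(Q^2)$ that equals ∞ if both coordinates are finite, and $0$ otherwise.

For any weight $v$ with infimum $0$ on a complete $A$, we have on $Q^A$
$$\inf_s\big(v_s+d(u,e_s)\big)=\max\Big(\sup_sh_{v_s}(u_s),\ \sup_{s\ne t}q(u_s,u_t)\Big).$$
This weight lies in Φ, and its direct image under $l:Q^A\to A$ is $v$. So Φ is of type (2).

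*Case 2: δ ≡ 0.* Every $W\in\Phi A$ is then $d(-,Z)$, where $Z$ is its zero set. Let $Z_S\subseteq Q^S$ be the zero set of $w(-,0)$. If all $x_s$ lie in $Z$, then $W\circ l\le w(-,0)$. Hence
$$x_s\in Z,\quad u\in Z_S\quad\Longrightarrow\quad\bigvee_s u_s\otimes x_s\in Z.\tag{III}$$
In particular, coordinate projections map $Z_S$ into $Z_{S'}$ for $S'\subseteq S$. Also, $0\in Z_S$ exactly when all zero sets are closed under $S$-indexed joins.

Let κ be least with $0\notin Z_\kappa$, or ∞ if there is no such cardinal. Then κ is $2$ or a rank, and $\mathcal J_S^\kappa\subseteq Z_S$. If κ = ∞, equality holds.

Otherwise, put $\mu=w(0,0)=\inf_{z\in Z_\kappa}\sup_sz_s$, which is positive. By projection, for each $m<\mu$, a member of any $Z_S$ has fewer than κ coordinates $\le m$. In $Q^\kappa$, (II) gives $w(x,v)\ge d(x,v+Z_\kappa)$. Then (I) gives $w(0,v)\ge\inf_{z\in Z_\kappa}w(0,v+z)$. Applying this three times,
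$$\mu\ge\inf_{z,z',z''\in Z_\kappa}\sup_s(z_s+z'_s+z''_s).$$
For $m<\mu$, two of the three vectors exceed $m$ at a common coordinate. So $\mu\ge2\mu$, and $\mu=\infty$.

It follows that $Z_S=\mathcal J^\kappa_S$ if κ is $2$ or uncountable. If κ = ω, we have $\mathcal J^\omega_S\subseteq Z_S\subseteq\mathcal J^{\rm tap}_S$.

Suppose the first of these inclusions is strict for some $S$. By projection, $Z_\omega$ contains a sequence of finite numbers $u_0<u_1<\cdots$ tending to ∞. For any $S$ and any $r\in\mathcal J^{\rm tap}_S$, the finite joins $x_k=\bigvee\{e_s:r_s<u_k\}$ lie in $Z_S$. Moreover,
$$r\sqsubseteq x_0\vee\bigvee_ku_k\otimes x_{k+1}.$$
So $r\in Z_S$ by (III).

Thus there is a single listed family $\mathcal J$ with $Z_S=\mathcal J_S$ for all $S$. By (III), every zero set is $\mathcal J$-directed. Conversely, if $D\subseteq A$ is $\mathcal J$-directed, the direct image of $w(-,0)$ under $l:Q^D\to A$ is $d(-,l(Z_D))=d(-,D)$. So Φ is of type (3), (5) or (6), with $\mathcal B=\{0\}$.

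*Restoring $\mathcal B$.* If the reduced class has type (2) and $\infty\in\mathcal B$, then every $b$ lies in $\mathcal B$: it is the $h_b$-weighted colimit of the map $Q\to\mathcal B$ sending ∞ to ∞ and finite points to $0$. This gives type (1).

If the reduced class has type (3), then $\mathcal B\ne[0,\infty]$. Otherwise every weight $W=\inf_x(W(x)+d(-,x))$ would lie in Φ, although $h_1$ is not of type (3). This gives type (3) or (4). The remaining cases give types (5) and (6). ∎
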